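\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\ord}{\operatorname{ord}}

\title{Multi-indexed exceptional Bannai-Ito polynomials\\ and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exceptional Bannai-Ito polynomials from an arbitrary even number of quasi-polynomial seed solutions. For seeds which satisfy the boundary condition at one end of the grid, we prove discrete orthogonality, compute the norms, and give a necessary and sufficient condition for positivity of the weight. Conversely, we show that every Dunkl shift operator with polynomial eigenfunctions of all but finitely many degrees is a Darboux transform of a Bannai-Ito operator. For generic parameters, truncated or not, it is one of the operators constructed here. If the polynomial eigenfunctions are only required to span a subspace of finite codimension, two further families appear, and there are no others. These results extend the 1-step construction of Luo and Tsujimoto, and solve their problem on intertwining operators for rational coefficients and generic parameters.

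\medskip\noindent
\emph{Keywords:} exceptional orthogonal polynomials, Dunkl shift operator, Bannai-Ito polynomials, Darboux transformation, Bochner-type theorem.

\noindent\emph{2010 MSC:} 33C45, 33C47, 42C05.
\end{abstract}

\section{Introduction}
\subsection{Bannai-Ito polynomials}

The Bannai-Ito polynomials \cite{BI} are a $q\to-1$ limit of the $q$-Racah polynomials. Tsujimoto, Vinet and Zhedanov \cite{TVZ} characterized them by an eigenvalue equation involving the reflections $x\mapsto-x$ and $x\mapsto-x-1$. We use the variable $z=2x+\frac12$ and put
\[
u=z-\tfrac12,\qquad v=z+\tfrac12,\qquad z_s=(-1)^s(z+s),\qquad S_s[f](z)=f(z_s)\quad(s\in\Z).
\]
The two reflections become $S_{-1}:u\mapsto-u$ and $S_1:v\mapsto-v$, and $S_rS_s=S_{r+(-1)^rs}$. By a \emph{Dunkl shift operator} we mean
\begin{equation}\label{eq:H}
H=\alpha(z)S_{-1}+\beta(z)S_1+\gamma(z),\qquad \alpha,\beta,\gamma\in\C(z),\quad\alpha\beta\ne0 .
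\end{equation}
For $t=(a,b,c,d)\in\C^4$ put $\eta=a+b+c+d$. The Bannai-Ito operator is
\begin{equation}\label{eq:L}
L(t)=-\frac{(a-u)(b-u)}{u}S_{-1}+\frac{(c+v)(d+v)}{v}S_1+\frac{ab}{u}-\frac{cd}{v}.
\end{equation}
With $t=(2\rho_2,2\rho_1,-2r_2,-2r_1)$, this is four times the operator of \cite{TVZ,LT}, plus $1+\eta$. If $\eta\notin\{-2,-4,\dots\}$, it has a monic eigenpolynomial $B_n$ of each degree $n$, and the eigenvalues
\[
\lambda_n=(-1)^n(2n+1+\eta)
\]
are distinct. By \cite[Section 4]{TVZ}, $zB_n=B_{n+1}+b_nB_n+\tau_nB_{n-1}$ for some constants $b_n$, where
\begin{equation}\label{eq:tau}
-(2n+\eta)^2\tau_n=\begin{cases}n(n+\eta)(n+a+b)(n+c+d),&n\text{ even},\\
(n+a+c)(n+a+d)(n+b+c)(n+b+d),&n\text{ odd}.\end{cases}
\end{equation}

\subsection{Exceptional orthogonal polynomials}

Exceptional orthogonal polynomials \cite{GKM} satisfy an eigenvalue equation of classical type but omit some degrees. For second-order differential operators, Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{GGM} proved that all of them come from classical families by Darboux transformations. Discrete families with many indices were constructed by Odake and Sasaki \cite{OS} and by Dur\'an \cite{Du}.

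Luo and Tsujimoto \cite{LT} introduced exceptional Bannai-Ito polynomials. They found eight classes of quasi-polynomial eigenfunctions of \eqref{eq:L}, transformed the operator with one such seed, and proved discrete orthogonality \cite[Theorem 4.11]{LT}. They gave sufficient conditions for positivity when the polynomial part of the seed has degree one. In their multiple-step formula \cite[Theorem 2.7]{LT}, all seeds but the last two enter only through constant factors. They also asked for all Dunkl shift operators which can serve as intertwiners \cite[Section 5]{LT}. The aim of this paper is to allow any number of indices, to decide positivity exactly, and to show that the resulting list is complete.

In Section 2, we study intertwiners of arbitrary order. The useful point of view is that \eqref{eq:H} is tridiagonal along the sequence $(z_s)$, so that an intertwiner of order $k$ is governed by $2k$ seeds.

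In Section 3, we determine all rational intertwiners of a generic Bannai-Ito operator (Theorem \ref{thm:inter}). The case of order one answers the question of \cite{LT} in this setting. We also show that, after a shift of one parameter, four of the eight classes of seeds suffice, even when the parameters are truncated.

In Section 4, we define the multi-indexed polynomials, find their degrees, and prove orthogonality. Their weight is of one sign if and only if the explicit numbers $\tau_1\cdots\tau_n\prod_j(\lambda_n-\mu_j)$ which do not vanish are of one sign, where the $\mu_j$ are the eigenvalues of the seeds (Theorem \ref{thm:orth}). Here we adapt Dur\'an's use of Christoffel transforms \cite{Du}.

In Section 5, we prove a Bochner-type theorem, with no assumption on parameters (Theorem \ref{thm:bochner}). Some families in \cite{LT} omit infinitely many degrees, so we assume only that the polynomial eigenfunctions span a subspace of finite codimension. Under this hypothesis the direct analogue of \cite{GGM} is false, and we find all the additional Darboux classes. Section 6 records what remains open.

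\section{Generalized Darboux transformation of arbitrary order}

Let $\D$ be the algebra of finite sums $F=\sum f_sS_s$ with $f_s\in\C(z)$. The \emph{support} of $F\neq0$ is the smallest interval containing all $s$ with $f_s\ne0$. For $H$ as in \eqref{eq:H},
\begin{equation}\label{eq:tri}
S_sH=\ell_s^-S_{s-1}+\gamma(z_s)S_s+\ell_s^+S_{s+1},
\end{equation}
where $(\ell^-_s,\ell^+_s)$ is $(\alpha(z_s),\beta(z_s))$ for even $s$ and $(\beta(z_s),\alpha(z_s))$ for odd $s$.

If $F$ has support $[-k,k]$, then $S_rF$ has support $[r-k,r+k]$. Hence right multiplication by $F$ is injective, and $\D/\D F$ has dimension $2k$ over $\C(z)$. Both $S_{-k},\dots,S_{k-1}$ and $S_{1-k},\dots,S_k$ give bases of this quotient. For the same reason,
\begin{equation}\label{eq:basis}
H^i\quad(0\le i\le k),\qquad S_1H^i\quad(0\le i<k)
\end{equation}
form a basis of the operators supported in $[-k,k]$.

\subsection{Intertwining operators}

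An \emph{intertwiner} from $H$ to a Dunkl shift operator $\hat H$ is a nonzero $F\in\D$ with $FH=\hat HF$. If one exists, $H$ and $\hat H$ are \emph{Darboux equivalent}. If it can be taken to be a function, they are \emph{gauge equivalent}. An intertwiner is \emph{reduced} if it is not of the form $F_1(H-\mu)$ with $F_1\in\D$, $\mu\in\C$.

\begin{lemma}\label{lem:Q}
Let $F$ be an intertwiner from $H$ to $\hat H=\hat\alpha S_{-1}+\hat\beta S_1+\hat\gamma$.
\begin{enumerate}
\item[(i)] The support of $F$ has the form $[-k,k]$. We call $k$ the order of $F$. Moreover,
\begin{equation}\label{eq:hat}
\hat\alpha=\frac{f_{-k}(z)\,\ell^-_{-k}}{f_k(z_{-1})},\qquad
\hat\beta=\frac{f_k(z)\,\ell^+_k}{f_{-k}(z_1)}.
\end{equation}
\item[(ii)] The characteristic polynomial $Q_F$ of right multiplication by $H$ on $\D/\D F$ has constant coefficients, and $Q_F(H)=F'F$ for an intertwiner $F'$ from $\hat H$ to $H$.
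\item[(iii)] For a composition of intertwiners, $Q_{F_2F_1}=Q_{F_2}Q_{F_1}$.
\item[(iv)] Up to a constant factor there is exactly one reduced intertwiner $F_0$ from $H$ to $\hat H$, and $F=F_0\,q(H)$ for a polynomial $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $F$ has support $[i,j]$, then $FH$ has support $[i-1,j+1]$, while $S_{\pm1}F$ has support $[\pm1-j,\pm1-i]$. This forces $i=-j$. The coefficients of $S_{\pm(k+1)}$ give \eqref{eq:hat}.

(ii) Right multiplication by $H$ preserves $\D F$ and commutes with the semilinear maps $S_{\pm1}$. So the coefficients of $Q_F$ are invariant under both reflections, hence constant. By the Cayley-Hamilton theorem, $Q_F(H)=F'F$ with $F'\in\D$. Then $F'\hat HF=F'FH=HF'F$, and we may cancel $F$.

(iii) The kernel of $\D/\D F_2F_1\to\D/\D F_1$ is identified with $\D/\D F_2$ by right multiplication by $F_1$.

(iv) If two intertwiners have the same order, \eqref{eq:hat} shows that the ratios $r_\pm$ of their extreme coefficients satisfy $r_+(z)=r_-(z_1)$ and $r_-(z)=r_+(z_{-1})$. So $r_+=r_-$ is a constant. Now take $F_0$ of least order, subtract a multiple of $F_0H^i$ from $F$, and use induction on the order.
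\end{proof}

\begin{lemma}\label{lem:ric}
Let $F$ be reduced, and let $(\lambda-\mu)^j$ divide $Q_F(\lambda)$, where $j\ge1$. Then there are $r_\pm\in\C(z)[\delta]/(\delta^j)$ with
\begin{equation}\label{eq:ric}
r_\pm(z)\,r_\pm(z_{\pm1})=1,\qquad \alpha r_-+\beta r_++\gamma=\mu+\delta .
\end{equation}
For $j=1$ they can be chosen so that $F$ annihilates every function with $\phi(z_{\pm1})=r_\pm\phi(z)$.
\end{lemma}

\begin{proof}
Put $V=\D/\D F$. The space $V/V(H-\mu)$ is a nonzero quotient of the plane $\D/\D(H-\mu)$, and a proper one because $F$ is reduced. So there is a single Jordan block with eigenvalue $\mu$. Thus $V/V(H-\mu)^j$ is free of rank one over $\C(z)[\delta]/(\delta^j)$, where $\delta$ is right multiplication by $H-\mu$. The class $\psi$ of the identity generates it over $\D$, so $\psi$ is nonzero modulo $\delta$ and is a basis. Define $r_\pm$ by $S_{\pm1}\psi=r_\pm\psi$. The assertions follow from $S_{\pm1}^2=I$, $H\psi=(\mu+\delta)\psi$ and $F\psi=0$.
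\end{proof}

\subsection{Determinant expression}

A \emph{seed} is a meromorphic eigenfunction $\phi$ of $H$ for which $\phi(z_{\pm1})/\phi(z)$ are rational. Let $D=\{\phi_1,\dots,\phi_{2k}\}$ be a set of seeds with distinct eigenvalues $\mu_j$, and put $Q_D(\lambda)=\prod_j(\lambda-\mu_j)$. We call $D$ \emph{nondegenerate} if neither $\det(\phi_j(z_s))_{-k\le s<k}$ nor $\det(\phi_j(z_s))_{-k<s\le k}$ vanishes identically. In this case we define
\begin{equation}\label{eq:FD}
F_D[f]=\sum_{s=-k}^kf_s(z)f(z_s)=g(z)
\begin{vmatrix}\phi_1(z_{-k})&\cdots&\phi_1(z_k)\\ \vdots&&\vdots\\
\phi_{2k}(z_{-k})&\cdots&\phi_{2k}(z_k)\\ f(z_{-k})&\cdots&f(z_k)\end{vmatrix},
\end{equation}
where $g$ is chosen so that the $f_s$ are polynomials without a common zero.

\begin{prop}\label{prop:cas}
If $D$ is nondegenerate, $F_D$ is a reduced intertwiner from $H$ to a Dunkl shift operator $H_D$. Conversely, if an intertwiner $F$ of order $k$ annihilates a set $D$ of $2k$ seeds with distinct eigenvalues, then $Q_F=Q_D$, the set $D$ is nondegenerate, and $F$ is a rational function times $F_D$.
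\end{prop}

\begin{proof}
We start with the converse. The functionals $G\mapsto G[\phi_j]/\phi_j$ on $\D/\D F$ are eigenvectors of the transpose of right multiplication by $H$, with eigenvalues $\mu_j$. So $Q_F=Q_D$, and the functionals are independent. Evaluating them on our two bases of $\D/\D F$ gives nondegeneracy, and Cramer's rule gives \eqref{eq:FD}.

For the first statement we may assume $k\ge1$. Define $\hat\alpha,\hat\beta$ by \eqref{eq:hat}, and put
\[
\hat\gamma=\gamma(z_k)+\frac{f_{k-1}(z)\,\ell^+_{k-1}-\hat\beta(z)f_{1-k}(z_1)}{f_k(z)} .
\]
Then $F_DH-H_DF_D$ is supported in $[-k,k-1]$ and annihilates $D$, so it is zero. Since $Q_D$ has simple roots and $Q_{H-\mu}=(\lambda-\mu)^2$, the intertwiner is reduced.
\end{proof}

\section{Quasi-polynomial eigenfunctions and intertwiners of the Bannai-Ito operator}

Let $H=L(t)$. Put $\zeta_s=z+s+\frac12$, and let $\{e,e'\}$ be $\{c,d\}$ for even $s$ and $\{a,b\}$ for odd $s$. Then
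\begin{equation}\label{eq:ell}
\ell_s^+=\frac{(e+\zeta_s)(e'+\zeta_s)}{\zeta_s},\qquad
\ell_{s+1}^-=-\frac{(e-\zeta_s)(e'-\zeta_s)}{\zeta_s}.
\end{equation}
We write $y_s=(-1)^s(a+\frac12+s)$. Note that $\ell_0^-(y_0)=0$.

We first recall the eight classes of \cite{LT}. A \emph{type} is a vector $\epsilon=(\epsilon_a,\epsilon_b,\epsilon_c,\epsilon_d)$ of signs with product $1$. We write $\epsilon t$ for the entrywise product and $\epsilon\cdot t$ for the scalar product. The function
\[
g_e(z)=\frac1{\Gamma(\frac{e-u}2)\,\Gamma(1+\frac{e+u}2)}
\]
satisfies $g_e(z_1)=g_e(z)$ and $g_e(z_{-1})=\frac{e+u}{e-u}g_e(z)$. Let $\xi_\epsilon$ be the product of the $g_e(z)$ for $e\in\{a,b\}$ and the $g_e(-z)$ for $e\in\{c,d\}$, taken over the entries with $\epsilon_e=-1$. Then
\begin{equation}\label{eq:conj}
\xi_\epsilon^{-1}L(t)\,\xi_\epsilon=\epsilon_a\epsilon_b\,L(\epsilon t).
\end{equation}
If $p$ is a monic eigenpolynomial of $L(\epsilon t)$ of degree $m$, then $\phi=\xi_\epsilon p$ is a seed, called \emph{quasi-polynomial of index} $(\epsilon,m)$. Its eigenvalue is
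\[
\mu_{\epsilon,m}(t)=\epsilon_a\epsilon_b(-1)^m(2m+1+\epsilon\cdot t).
\]
We use this formula for all $m\in\Z$, so that $\mu_{-\epsilon,m}=\mu_{\epsilon,-1-m}$. The \emph{parity} of $\phi$ is the sign $\epsilon_a\epsilon_b(-1)^m$, which is the limit of $\phi(z_1)/\phi(z)$ at infinity. We call $\phi$ \emph{normal} if $\epsilon_a=1$ and $p(y_0)\ne0$.

The next proof follows the pattern of Petkov\v sek's method \cite{Pe}.

\begin{lemma}\label{lem:quasi}
For every $t$, each solution of \eqref{eq:ric} with $j=1$ is $r_\pm=\phi(z_{\pm1})/\phi(z)$ for a quasi-polynomial seed $\phi$.
\end{lemma}

\begin{proof}
Let $p$ be the monic denominator of $\Phi=\alpha r_-+ab/u=\mu-(\beta r_+-cd/v)$. Then $w=u\alpha r_-p=p\,(u\Phi-ab)$ is a polynomial, and
\[
w(z)w(z_{-1})=(a^2-u^2)(b^2-u^2)\,p(z)p(z_{-1}).
\]
Away from $u=0$, the polynomials $w$ and $p$ have no common zero. At $u=0$ the function $r_-$ is finite, so $w$ vanishes there at least to the order of $p$. Hence $p(z_{-1})$ divides $w$, and
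\[
w=-\varsigma\,(\epsilon_aa-u)(\epsilon_bb-u)\,p(z_{-1})
\]
for some signs $\varsigma,\epsilon_a,\epsilon_b$.

We may take $\varsigma=\epsilon_a\epsilon_b$. If $ab=0$, this is achieved by choosing the sign of a vanishing entry. If $ab\ne0$ and $\varsigma=-\epsilon_a\epsilon_b$, then $u\Phi=ab\,(1+(-1)^o)+O(u)$, where $o$ is the order of $p$ at $u=0$. So $\Phi$ would have a simple pole there for even $o$ and no pole for odd $o$, contrary to the definition of $p$.

Replacing $z$ by $-z$ gives the corresponding formula for $r_+$, with the same $p$ and with signs $\epsilon_c,\epsilon_d$. The terms of order $z$ in \eqref{eq:ric} must cancel at infinity, so $\epsilon_a\epsilon_b=\epsilon_c\epsilon_d$. Thus $\phi=\xi_\epsilon p$ has the required ratios.
\end{proof}

We call $t$ \emph{generic} if none of the following is an integer: an entry of $t$, the sum or difference of two entries, or one of the numbers $\epsilon\cdot t$. Discrete orthogonality requires one integer relation, which we allow as follows. For an integer $N\geq 0$, let $e_*=c$ if $N$ is even and $e_*=b$ if $N$ is odd, and let $\epsilon_*$ be the corresponding sign. We call $t$ \emph{$N$-generic} if $a+e_*=-N-1$ and all the other conditions of genericity hold.

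\begin{lemma}\label{lem:nolift}
Let $\phi$ have index $(\epsilon,m)$. Suppose that $t$ is generic, or that $t$ is $N$-generic, $\epsilon_a=1$, and either $\epsilon_*=-1$ or $m\le N$. Then the solution of \eqref{eq:ric} given by $\phi$ does not lift to $j=2$. If $\epsilon_a=1$, then $\phi$ is normal.
\end{lemma}

\begin{proof}
By \eqref{eq:conj} we may replace $t$ by $\epsilon t$ and $\phi$ by $B_m$. Now neither $\eta$ nor any entry of $t$ is an integer, no sum of two entries is a nonnegative integer, and $\tau_1\cdots\tau_m\ne0$.

At $z=y_0$ we have $\ell_0^-=0$ and $\ell^+_s\ne0$ for $0\le s<m$. If $B_m(y_0)=0$, then \eqref{eq:tri} makes $B_m$ vanish at the distinct points $y_0,\dots,y_m$, which is impossible. This proves the last statement.

A lift would have the form $r_\pm=(1+\delta n_\pm)B_m(z_{\pm1})/B_m(z)$ with $n_\pm(z_{\pm1})=-n_\pm(z)$. Put $X=n_-B_m(z)B_m(z_{-1})$ and $Y=n_+B_m(z)B_m(z_1)$. Then $X$ is odd in $u$, $Y$ is odd in $v$, and
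\begin{equation}\label{eq:XY}
\alpha X+\beta Y=B_m^2 .
\end{equation}
Let $Z_s$ be $Y(z_s)$ for even $s$ and $X(z_s)$ for odd $s$. It is an odd function of $\zeta_s$, and $\ell_s^+Z_s-\ell_s^-Z_{s-1}=B_m(z_s)^2$.

Suppose that some $Z_s$ has a pole at a point $x$, and let $i\le i'$ be the first and last such indices. The products $\ell_i^-Z_{i-1}$ and $\ell^+_{i'+1}Z_{i'+1}$ are regular at $x$, because oddness cancels the possible pole in \eqref{eq:ell}. So $\ell_i^+(x)=\ell^-_{i'+1}(x)=0$. By \eqref{eq:ell}, $e+e'=i'-i$ for some entries $e,e'$ of $t$, and $i'-i$ is even if they are the same entry. This has been excluded, so $X$ and $Y$ are polynomials.

Let $\mathcal E$ be the space of all $\alpha X+\beta Y$, where $X$ and $Y$ are odd polynomials in $u$ and $v$ respectively. Suppose that the larger of their degrees is $2i+1$. Then $\alpha X+\beta Y$ has degree $2i+2$ or $2i+1$: when the top terms cancel, the next coefficient is a nonzero multiple of $2i+2+\eta$. So $1\notin\mathcal E$, and there is a functional $\mathcal L$ on $\C[z]$ which vanishes on $\mathcal E$ and has $\mathcal L(1)=1$. Since $fL[g]-gL[f]\in\mathcal E$ for all polynomials $f,g$, the $B_n$ are orthogonal for $\mathcal L$. Therefore $\mathcal L(B_m^2)=\tau_1\cdots\tau_m\ne0$, contradicting \eqref{eq:XY}.
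\end{proof}

\begin{lemma}\label{lem:shift}
If $\epsilon\cdot t\notin\Z$, there is an intertwiner $F$ from $L(t)$ to $L(t+2\epsilon)$ with $Q_F=\prod_{m=0}^3(\lambda-\mu_{\epsilon,m}(t))$.
\end{lemma}

\begin{proof}
First let $\epsilon=(1,1,1,1)$. The divided difference $\frac1{4v}(S_1-I)-\frac1{4u}(S_{-1}-I)$ annihilates $B_0$ and $B_1$, sends $B_2$ to $1$, and lowers degrees by at least two. By Proposition \ref{prop:cas} it is an intertwiner. Formulas \eqref{eq:hat} and \eqref{eq:ell}, together with the eigenvalue $5+\eta$ of the constant function, show that its target is $L(c+1,d+1,a+1,b+1)$. Two such steps give the required intertwiner, which annihilates $B_0,\dots,B_3$.

For other types, conjugate by \eqref{eq:conj}. The coefficients stay rational because the functions $\xi_\epsilon$ for $t$ and for $t+2\epsilon$ have a rational quotient.
\end{proof}

We write $L_D(t)$ for the transform of $L(t)$ by $D$. Part (ii) below is in the spirit of the identities relating state-adding and state-deleting transformations \cite{Od2}.

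\begin{theorem}\label{thm:inter}
\begin{enumerate}
\item[(i)] Let $t$ be generic. The reduced intertwiners from $L(t)$ to Dunkl shift operators are exactly the operators $gF_D$, where $g\ne0$ is rational and $D$ is a nondegenerate set of quasi-polynomial seeds. Different sets $D$ give operators $L_D(t)$ which are not gauge equivalent.
\item[(ii)] Let $t$ be generic or $N$-generic, and let $\hat H$ be Darboux equivalent to $L(t)$. For every large integer $M$, the operator $\hat H$ is gauge equivalent to $L_D(t')$, where $t'=(a-8M,b,c,d)$ and $D$ is a nondegenerate set of normal seeds of $L(t')$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first compare eigenvalues. Let $\epsilon_a=\epsilon'_a=1$ and $m,m'\in\Z$. If $\mu_{\epsilon,m}=\mu_{\epsilon',m'}$, then
\[
\epsilon\cdot t-\epsilon'\cdot t=2(m'-m)\qquad\text{or}\qquad\epsilon\cdot t+\epsilon'\cdot t=-2(m+m'+1).
\]
For $\epsilon\ne\epsilon'$ the left sides have the forms $2(\pm e\pm e')$ and $2(a\pm e)$, with $e,e'$ among $b,c,d$. Hence
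\begin{equation}\label{eq:coinc}
(\epsilon,m)=(\epsilon',m'),\qquad\text{or else $t$ is $N$-generic and }m+m'=N.
\end{equation}

(i) Let $F$ be reduced. By Lemmas \ref{lem:ric}, \ref{lem:quasi} and \ref{lem:nolift}, each root of $Q_F$ is simple and is the eigenvalue of a quasi-polynomial seed annihilated by $F$. Proposition \ref{prop:cas} gives $F=gF_D$. By Lemma \ref{lem:Q}(iv), the gauge class of $L_D(t)$ determines $Q_D$, and by \eqref{eq:coinc} this determines $D$.

(ii) Let $F$ be a reduced intertwiner from $L(t)$ to $\hat H$. By Lemmas \ref{lem:ric} and \ref{lem:quasi}, the roots of $Q_F$ have the form $\mu_{\epsilon,m}(t)$ with $\epsilon_a=1$ and $|m|\le m_0$, for some $m_0$. Take $4M\geq m_0$.

The four types with $\epsilon_a=1$ are mutually orthogonal, and their sum is $(4,0,0,0)$. Apply Lemma \ref{lem:shift} $M$ times for each of them. This gives an intertwiner $F_0$ from $L(t')$ to $L(t)$, and the roots of $Q_{F_0}$ are the $\mu_{\epsilon,m}(t')$ with $\epsilon_a=1$ and $0\le m<4M$. Also $\mu_{\epsilon,m}(t)=\mu_{\epsilon,m+4M}(t')$ for these types.

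Let $F_1$ be the reduced intertwiner from $L(t')$ to $\hat H$. By Lemma \ref{lem:Q}, $Q_{F_1}$ divides $Q_FQ_{F_0}$. So its roots have the form $\mu_{\epsilon,m}(t')$ with $\epsilon_a=1$ and $0\le m\le8M$. The vector $t'$ is generic or $(N+8M)$-generic. By \eqref{eq:coinc}, every quasi-polynomial seed with such an eigenvalue has $\epsilon_a=1$ and satisfies the hypothesis of Lemma \ref{lem:nolift}. We conclude as in (i).
\end{proof}

\begin{remark}\label{rem:open}
For generic $t$, a rational intertwiner of order one is therefore a function times either $L(t)-\mu$ or the $3\times3$ determinant \eqref{eq:FD} of \emph{two} quasi-polynomial seeds. This solves the problem of \cite[Section 5]{LT} for rational coefficients and generic parameters. The four solutions found there are the cases where the second seed is one of the four functions $\xi_\epsilon$ with $\epsilon_a=\epsilon_b$. The main construction of \cite{LT} uses $\epsilon=(1,1,-1,-1)$.
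\end{remark}

\section{Multi-indexed exceptional Bannai-Ito polynomials}

In this section $\eta\notin\{-2,-4,\dots\}$, and $D$ is a set of $2k$ quasi-polynomial seeds of $L=L(t)$ with distinct eigenvalues. When $D$ is nondegenerate, we define
\[
P_n=F_D[B_n].
\]
We call $D$ \emph{balanced} if it contains $k$ seeds of each parity.

\begin{theorem}\label{thm:deg}
If $D$ is nondegenerate and $Q_D(\lambda_n)\ne0$, then $P_n$ is a nonzero polynomial and $L_D[P_n]=\lambda_nP_n$. Every balanced set is nondegenerate, and for such a set
\[
\deg P_n=n-k+\deg f_{-k}\qquad\text{whenever }Q_D(\lambda_n)\ne0 .
\]
In particular, only finitely many degrees are then missing.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{prop:cas} and Lemma \ref{lem:Q}(ii). For the second we use the basis \eqref{eq:basis}, much as in \cite{Od1}. An operator $F$ supported in $[-k,k]$ acts on each eigenfunction $\phi$ with eigenvalue $\mu$ by
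\begin{equation}\label{eq:crum}
F[\phi]=X(\mu)\phi(z)+Y(\mu)\phi(z_1).
\end{equation}
Here $X,Y\in\C(z)[\lambda]$, with $\deg_\lambda X\le k$ and $\deg_\lambda Y<k$.

We seek $F$ annihilating $D$, with $X$ monic of degree $k$. This is a square linear system, and its coefficients are finite at $z=\infty$. There it says that $X\pm Y$ vanishes at the $k$ eigenvalues of parity $\pm1$. Its unique solution at infinity is $X\pm Y=Q_\pm$, the monic polynomials with these roots. So the system is uniquely solvable over $\C(z)$, and its solution tends to this one. In particular, $\det(\phi_j(z_s))_{-k<s\le k}\neq0$.

The coefficient of $S_k$ in $F$ is $(\beta+O(1))\ell_1^+\cdots\ell^+_{k-1}\ne0$, so the other determinant is also nonzero. The coefficient of $S_{-k}$ is $\ell^-_0\cdots\ell^-_{1-k}$, which grows like $z^k$. Finally, \eqref{eq:crum} gives $F[B_n]=Q_\pm(\lambda_n)z^n+O(z^{n-1})$, where $\pm$ is the sign of $(-1)^n$.
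\end{proof}

\subsection{Orthogonality}

Let $t$ be real, with $a\notin\{0,-1,-2,\dots\}$. Then the points $y_s$, $s\ge0$, are distinct, and the numbers $A_s=\ell_s^+(y_0)$ and $C_s=\ell_s^-(y_0)$ are finite. We assume the truncation condition
\begin{equation}\label{eq:trunc}
A_N=0,\qquad A_{s-1}C_s\ne0\quad(1\le s\le N).
\end{equation}
All this holds for every real $N$-generic $t$.

On the grid $y_0,\dots,y_N$, the operator $L$ is a tridiagonal matrix, symmetric for the weight $\omega_s=\prod_{r=1}^sA_{r-1}/C_r$. The polynomials $B_0,\dots,B_N$ restrict to an eigenbasis. Hence $B_n(y_0)\ne0$ and
\begin{equation}\label{eq:BIorth}
\sum_{s=0}^N\omega_sB_n(y_s)B_m(y_s)=h_n\delta_{nm},\qquad h_n=h_0\tau_1\cdots\tau_n\ne0\qquad(0\le n,m\le N).
\end{equation}
Define monic dual polynomials by $R_{-1}=0$, $R_0=1$ and
\[
R_{s+1}(\lambda)=(\lambda-\gamma(y_s))R_s(\lambda)-A_{s-1}C_sR_{s-1}(\lambda)\qquad(s\geq0),
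\]
where the last term is omitted for $s=0$. Put
\[
\Delta_s=\det\bigl(R_{s+i}(\mu_j)\bigr)_{0\le i<2k,\ 1\le j\le2k},\qquad
\Sigma=\{0\le n\le N:Q_D(\lambda_n)\ne0\},\qquad N_D=|\Sigma|-1 .
\]

\begin{theorem}\label{thm:orth}
Let $D$ consist of normal seeds, and let $\Sigma\neq\emptyset$.
\begin{enumerate}
\item[(i)] Suppose that $\Delta_0,\dots,\Delta_{N_D+1}$ are nonzero. Then $D$ is nondegenerate, and we take $F_D$ real. For $0\le s\le N_D$, the value $\varphi_s$ of $f_{(-1)^{s+k+1}k}$ at $y_{s+k}$ is nonzero. With the weight
\[
\hat\omega_s=\frac{\omega_s\,\Delta_{s+1}}{\varphi_s^2\,\Delta_s},
\]
we have
\begin{equation}\label{eq:orth}
\sum_{s=0}^{N_D}\hat\omega_sP_n(y_{s+k})P_m(y_{s+k})=Q_D(\lambda_n)\,h_n\,\delta_{nm}\qquad(n,m\in\Sigma).
\end{equation}
The $P_n$, $n\in\Sigma$, form a basis of the functions on this grid. The number of negative weights equals the number of $n\in\Sigma$ with $Q_D(\lambda_n)h_n<0$.
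\item[(ii)] The hypothesis of (i) holds and all the $\hat\omega_s$ have the same sign if and only if
\begin{equation}\label{eq:adm}
\tau_1\cdots\tau_n\,Q_D(\lambda_n)\quad\text{has the same sign for all }n\in\Sigma .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For a normal seed $\phi$ with eigenvalue $\mu$, put $\pi_s=\ell_0^+\cdots\ell^+_{s-1}\phi(z_s)/\phi(z)$. By \eqref{eq:conj} and normality, $\alpha(z)\phi(z_{-1})/\phi(z)$ vanishes at $y_0$. It follows from \eqref{eq:tri}, by induction, that $\pi_s$ is regular at $y_0$ and that $\pi_s(y_0)=R_s(\mu)$. In particular,
\begin{equation}\label{eq:dual}
A_0\cdots A_{s-1}B_n(y_s)=B_n(y_0)R_s(\lambda_n)\qquad(0\le n\le N,\ s\ge0).
\end{equation}
Let $\mathcal M(f)=\sum_{n=0}^Nf(\lambda_n)B_n(y_0)^2/h_n$. The relation dual to \eqref{eq:BIorth} gives
\[
\mathcal M(R_rR_s)=\delta_{rs}\,(A_0\cdots A_{s-1})^2/\omega_s\qquad(0\le r,s\le N).
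\]
For $s>N$, equation \eqref{eq:dual} shows that $R_s$ vanishes on the support of $\mathcal M$.

We now use Christoffel's formula. Suppose that $\Delta_s\ne0$. The determinant with rows $(R_{s+i}(\mu_j))_{0\le i\le2k}$ and last row $(R_{s+i}(\lambda))_{0\le i\le 2k}$ has the form
\begin{equation}\label{eq:chr}
\Delta_sR_{s+2k}(\lambda)+\dots+\Delta_{s+1}R_s(\lambda)=\Delta_s\,Q_D(\lambda)\,q_s(\lambda),
\end{equation}
where $q_s$ is real and monic of degree $s$. Thus $q_s$ is orthogonal to all lower degrees for the functional $f\mapsto\mathcal M(Q_Df)$, and
\begin{equation}\label{eq:qnorm}
\mathcal M(Q_Dq_s^2)=\frac{\Delta_{s+1}}{\Delta_s}\,\mathcal M(R_s^2).
\end{equation}

(i) Since $\Delta_0\Delta_1\ne0$, the determinants of the $\phi_j(z_s)$ for $0\le s<2k$ and for $1\le s\le2k$ are nonzero. So $D$ is nondegenerate.

Fix $s\le N_D$ and write $S_{s+k}F_D=\sum_{i=0}^{2k}g_iS_{s+i}$. The $g_i$ are polynomials without a common zero, and $g_0(y_0)=\varphi_s$. This operator annihilates $D$, so
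\[
g_i/g_0=\ell_s^+\cdots\ell^+_{s+i-1}\,c_i/c_0 ,
\]
where the $c_i$ are the signed maximal minors of the matrix formed by the functions $\pi_{s+i}$ of the seeds. At $y_0$ the $c_i$ become the coefficients on the left of \eqref{eq:chr}, and $c_0(y_0)=\Delta_{s+1}\ne0$. So all the ratios $g_i/g_0$ are regular at $y_0$, which forces $\varphi_s\ne0$. Using \eqref{eq:dual} and \eqref{eq:chr}, we obtain
\begin{equation}\label{eq:Pq}
P_n(y_{s+k})=\frac{\varphi_s\Delta_s}{\Delta_{s+1}A_0\cdots A_{s-1}}\,B_n(y_0)\,Q_D(\lambda_n)\,q_s(\lambda_n).
\end{equation}

The polynomials $q_0,\dots,q_{N_D}$ are orthogonal, with nonzero norms, for a measure on the $N_D+1$ points $\lambda_n$, $n\in\Sigma$. The dual relation is
\[
\sum_{s=0}^{N_D}\frac{q_s(\lambda_n)q_s(\lambda_m)}{\mathcal M(Q_Dq_s^2)}=\frac{h_n\delta_{nm}}{Q_D(\lambda_n)B_n(y_0)^2}.
\]
Substituting \eqref{eq:qnorm} and \eqref{eq:Pq} gives \eqref{eq:orth}. The norms are nonzero, so the $P_n$ form a basis. The count of signs is Sylvester's law of inertia.

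(ii) Necessity follows from (i). Conversely, under \eqref{eq:adm} the form $\mathcal M(Q_Df^2)$ is definite on real polynomials of degree at most $N_D$. The Vandermonde determinant $\Delta_0$ is nonzero. If $\Delta_s\ne0$ and $s\le N_D$, then \eqref{eq:qnorm} gives $\Delta_{s+1}\ne0$. So (i) applies, and the weights have one sign.
\end{proof}

\begin{example}
Let $N$ be even, and let $t$ be real and $N$-generic, with $a>0$, $|b|>a+N$ and $|d|<a+1$. By \eqref{eq:ell}, all $\omega_s$ are positive, and hence so are all $h_n$. Condition \eqref{eq:adm} then has the Krein-Adler form: an even number of the $\mu_j$ lie between any two points of $\{\lambda_n:n\in\Sigma\}$.

For instance, take $k$ seeds of each parity with $\epsilon_a=1$, $\epsilon_c=-1$ and sufficiently large degrees. They are normal by Lemma \ref{lem:nolift}. Half of their eigenvalues lie above $\lambda_0,\dots,\lambda_N$ and half lie below. So for each $k\geq1$ there are infinitely many exceptional families with a definite weight and finitely many missing degrees. By Lemma \ref{lem:Q}(iv), their operators are pairwise not gauge equivalent.
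\end{example}

\begin{remark}
By Remark \ref{rem:open}, the operators of \cite[Section 4]{LT} have $k=1$ and $Q_D=(\lambda-1-a-b+c+d)(\lambda-\mu)$. The classes numbered $1,4,5,8$ there have $\epsilon_a=1$, so \eqref{eq:adm} decides positivity for all their normal seeds, whatever the degree. More generally, for real $N$-generic $t$, Theorem \ref{thm:inter}(ii) brings \emph{every} operator Darboux equivalent to $L(t)$ to a form with normal seeds.
\end{remark}

\section{Classification of exceptional Dunkl shift operators}

For polynomials $p,q$ with $\deg p=2$ and $\deg q\in\{1,2\}$, put
\[
L_{p,q}=K_-+K_+,\qquad K_-=\frac{p(z)}{u}(S_{-1}-I),\qquad K_+=\frac{q(z)}{v}(S_1-I).
\]

\begin{theorem}\label{thm:bochner}
Let $H$ be a Dunkl shift operator, and let $U$ be the span of its polynomial eigenfunctions.
\begin{enumerate}
\item[(i)] If $U$ has finite codimension in $\C[z]$, then $H$ is Darboux equivalent to some $L_{p,q}$ plus a constant. Conversely, every operator in such a Darboux class is gauge equivalent to one for which $U$ has finite codimension.
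\item[(ii)] Suppose that $H$ has polynomial eigenfunctions of all but finitely many degrees. Then, after multiplying $H$ by a nonzero constant and adding a constant, we have
\begin{equation}\label{eq:norm}
\alpha=-z+O(1),\qquad\beta=z+O(1),\qquad\gamma=O(z^{-1})\qquad(z\to\infty),
\end{equation}
and $H$ is Darboux equivalent to a Bannai-Ito operator $L(t)$.
\item[(iii)] If in (ii) the vector $t$ is generic or $N$-generic, then $H$ is gauge equivalent to $L_D(t')$, with $t'$ as in Theorem \ref{thm:inter}(ii) and $D$ a balanced set of normal seeds.
\end{enumerate}
\end{theorem}

To prove (i), we let $L_{p,q}$ act on the module of the equation $H\psi=\lambda\psi$, and we find an eigenvector in a finite-dimensional invariant subspace. That subspace is cut out by conditions at infinity and at finite points, which we study in turn.

Until the proof of the theorem, we assume that $U$ has finite codimension. The degree of a rational function is its order of growth at infinity, and we put $\sigma=\deg\alpha+\deg\beta$. Let $\K$ be an algebraic closure of $\C(\lambda)$, and let $\D_\K$ be the algebra $\D$ with coefficients in $\K(z)$. The module
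\[
V=\D_\K/\D_\K(H-\lambda)
\]
has basis $\psi_0,\psi_1$ over $\K(z)$, where $\psi_s$ is the class of $S_s$.

\subsection{Behaviour at infinity}

Given $\nu\in\K$ and signs $\pi_\pm$, make $\K((z^{-1}))\,\mathbf e$ a $\D_\K$-module by
\[
S_{\pm1}\mathbf e=\pi_\pm(1\pm z^{-1})^\nu\,\mathbf e .
\]
Put $\rho=\pi_+\pi_-$, so that $S_2\mathbf e=\rho(1+2/z)^\nu\mathbf e$. An element with leading term a multiple of $z^j\mathbf e$ is said to have \emph{exponent} $\nu+j$. A \emph{formal solution} is an element $y=(1+O(z^{-1}))\mathbf e$ of such a module with $Hy=\lambda y$.

\begin{lemma}\label{lem:inf}
There are two formal solutions, with exponents $\nu_1,\nu_2$, and one of the following holds.
\begin{enumerate}
\item[(I)] After an affine change of $H$, \eqref{eq:norm} holds. With $h=(\alpha+\beta)(\infty)$, the first solution has signs $(+,+)$ and $\nu_1=(\lambda-h)/2$. The second has signs $(-,-)$ and $\nu_2=(-\lambda-h)/2$.
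\item[(II)] $\sigma=2$, both solutions have the same signs, $\rho=1$, and $(\nu_1-\nu_2)^2$ is a polynomial of degree two in $\lambda$.
\item[(III)] $\sigma=1$, the solutions have $\rho=1$ and $\rho=-1$ respectively, and $\nu_1$ is a polynomial of degree two in $\lambda$.
\end{enumerate}
In cases (II) and (III), the degrees of all polynomial eigenfunctions have the same parity.
\end{lemma}

\begin{proof}
A rational eigenfunction is determined by its values at two neighbouring points of a general orbit $(z_s)$. So eigenspaces have dimension at most two, and there are infinitely many eigenvalues and degrees.

Put $i_0=\max(\deg\gamma,0)$ and $i_1=\max(\deg\alpha,\deg\beta)$. A rational function of degree $n$ satisfies $f(z_{\pm1})=f(-z)(1\pm n/z+O(z^{-2}))$. If it is an eigenfunction with eigenvalue $\mu$, then
\begin{equation}\label{eq:asy}
(-1)^n(\mu-\gamma)(1+O(z^{-1}))=\alpha+\beta+n(\beta-\alpha)/z+O(z^{i_1-2}).
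\end{equation}

Suppose that $i_1>i_0$. The leading terms of $\alpha$ and $\beta$ must cancel, so the coefficient of $z^{i_1-1}$ on the right is a nonconstant linear function of $n$. Since $n$ is unbounded, $i_1=1$ and $i_0=0$, and we can arrange \eqref{eq:norm}. If $\pi_+=\pi_-=\pi$, then $H$ multiplies the leading term $z^j\mathbf e$ by $\pi(-1)^j(2\nu+2j+h)$. For the data in (I), this equals $\lambda$ only when $j=0$, so the formal solutions exist by recursion.

If $i_1\le i_0=0$, then \eqref{eq:asy} allows only two eigenvalues, which is impossible. There remains the case $i_1\le i_0$, $i_0>0$. Here $(-1)^{n+1}\gamma\sim\alpha+\beta$, which fixes the parity of $n$. Put $Z=(\lambda-\gamma)^{-1}(\alpha S_{-1}+\beta S_1)$ and
\[
E=\prod_{s=-1}^1(\lambda-\gamma(z_s))\cdot(Z^2-I)=E_+(S_2-I)+E_-(S_{-2}-I)+E_0 .
\]
The coefficients are
\[
E_\pm=(\lambda-\gamma(z_{\mp1}))\,\ell_0^\pm\ell^\pm_{\pm1},\qquad
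E_0=-\lambda^3+\bigl(\gamma(z_{-1})+\gamma(z)+\gamma(z_1)\bigr)\lambda^2+\cdots,
\]
where the omitted terms are at most linear in $\lambda$. The coefficient of $\lambda^2$ has degree exactly $i_0$ in $z$.

The functions $E_\pm$ have degree $i_0+\sigma$. Their leading coefficients are independent of $\lambda$ and have ratio $(-1)^\sigma$. Therefore $E-E_0$ sends $z^\nu$ to $J(\nu)z^{\nu+i}$ plus lower terms, where
\[
(i,\deg J)=(i_0+\sigma-1,\,1)\ \text{ for odd }\sigma,\qquad
(i,\deg J)=(i_0+\sigma-2,\,2)\ \text{ for even }\sigma .
\]
The polynomial $J$ does not depend on $\lambda$. For even $\sigma$ this holds because the part of $E_+-E_-$ involving $\lambda$ has degree at most $\sigma-1<i_0+\sigma-1$.

If $E_0$ had degree greater than $i$ in $z$, its top coefficient would be a nonzero polynomial in $\lambda$ vanishing at every eigenvalue. So $\deg_zE_0\le i$, and in particular $i\ge i_0$. Each eigenpolynomial, of degree $n$ and eigenvalue $\mu$, now satisfies
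\[
J(n)+\chi(\mu)=0,
\]
where $\chi(\lambda)$ is the coefficient of $z^i$ in $E_0$. The polynomial $\chi$ is not constant, since $n$ is unbounded. If $i>i_0$, then $\chi$ is linear, so eigenpolynomials with different eigenvalues have different degrees. All nonzero elements of $U$ would then have degrees of one parity, contradicting finite codimension. Hence $i=i_0$, so $\sigma\in\{1,2\}$ and $\deg\chi=2$.

For $\rho=1$, the indicial equation of $Ey=0$ is $J(\nu)+\chi(\lambda)=0$. If $\sigma=2$, it has two roots, and their difference is not constant. If $\sigma=1$, it has one root. In that case $\deg(E_++E_-)\le i_0$, so for $\rho=-1$ the indicial equation is again linear in $\nu$. For each of these roots, recursion gives a solution of $Ey=0$ which is unique in its module up to a constant factor. Since $Z$ commutes with $Z^2$, we have $Zy=\pm y$. Reversing both signs $\pi_\pm$ changes $Z$ to $-Z$, so we can arrange $Hy=\lambda y$. For $\rho=1$, the leading terms of this equation give $\pi_\pm(\alpha+\beta)\sim-\gamma$, so in case (II) the signs agree.
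\end{proof}

Let $V_1,V_2$ be the modules containing the two formal solutions, and let $\iota_i:V\to V_i$ send $\psi_0$ to the $i$th one.

\begin{lemma}\label{lem:iota}
Each $\iota_i$ is injective, and together they identify $V\otimes_{\K(z)}\K((z^{-1}))$ with $V_1\oplus V_2$.
\end{lemma}

\begin{proof}
If $\iota_i$ had a kernel, the ratios $r_\pm=S_{\pm1}y/y$ of the formal solution would lie in $\K(z)$. Extend the degree in $\lambda$ to $\K$, and then to $\K(z)$ by the Gauss rule. This extension is invariant under both reflections, so $r_\pm(z)r_\pm(z_{\pm1})=1$ shows that $r_\pm$ have degree zero. This contradicts $\alpha r_-+\beta r_++\gamma=\lambda$.

If the two solutions had the same ratio $r_+$, they would have the same $r_-$, and hence the same $S_2y/y=\rho(1+2\nu/z+\cdots)$. They do not, which proves the second statement.
\end{proof}

\subsection{Behaviour at finite points}

The reflections act freely on every orbit except those of $\frac12$ and $-\frac12$. The substitution $z\mapsto-z$ interchanges these two, so we discuss only the first.

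Fix $x\in\C$, put $\varepsilon=z-x$, and let $\mathcal O$ be the local ring of $\K(z)$ at $x$. By \eqref{eq:tri}, the lattice $\mathcal O\psi_s+\mathcal O\psi_{s+1}$ is independent of $s$ for $s\gg0$, and also for $s\ll0$. Call these two lattices $\Lambda_+$ and $\Lambda_-$. Comparing the two ends of an orbit is an idea of van Hoeij \cite{vH}. The next lemma plays the role of the trivial monodromy theorem of \cite{GGM}.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] If $x\notin\frac12+\Z$, then $k_\pm=\sum_{s\in\Z}\ord_x\ell_s^\pm$ are nonnegative, and $\varepsilon^{k_\pm}\Lambda_\pm\subset\Lambda_\mp$.
\item[(b)] If $x=\frac12$, then $k_0=1+\sum_{s\in\Z}\ord_x\ell_s^-$ is nonnegative, and $(S_{-1}-I)\Lambda_+\subset\varepsilon^{1-k_0}\Lambda_+$.
\end{enumerate}
The sum of all these integers, over all orbits, is $\sigma+2$.
\end{lemma}

\begin{proof}
Let $\mathcal O_0=\mathcal O\cap\C(z)$. We consider vectors indexed by $-n-1\le s\le n$, with standard basis $\delta_s$. For a polynomial $f$, put $\mathbf f=(f(z_s))_s$. Let $\mathcal U_n\subset\mathcal V_n$ be the $\mathcal O_0$-spans of the vectors $\mathbf f$ with $f\in U$ and with $f\in\C[z]$ respectively.

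By Hermite interpolation, $\mathcal V_n$ consists of all vectors over $\mathcal O_0$ in case (a), and of those with $g_s\equiv g_{-1-s}\pmod\varepsilon$ in case (b). In both cases, each quotient $\mathcal V_n/\varepsilon^r\mathcal V_n$ is spanned over $\C$ by the vectors $\mathbf f$ and $\varepsilon\mathbf f$. So $\mathcal V_n/\mathcal U_n$ has length at most $2\operatorname{codim}U$.

Dropping the two outer coordinates maps $\mathcal V_{n+1}$ onto $\mathcal V_n$ and $\mathcal U_{n+1}$ onto $\mathcal U_n$. The length is therefore nondecreasing in $n$, and eventually constant. From then on, $\mathcal U_{n+1}$ contains the kernel of $\mathcal V_{n+1}\to\mathcal V_n$, and hence also the vectors of $\mathcal U_n$ extended by zeros.

Take $n$ large. Since $HU\subset U$, it follows that the square truncation $T$ of the tridiagonal matrix \eqref{eq:tri} preserves the lattice $\mathcal U_n$. So $\det(\lambda-T)$ is monic in $\mathcal O_0[\lambda]$, and thus is a unit of $\mathcal O$. Consequently $G=(\lambda-T)^{-1}$ preserves $\mathcal O\,\mathcal U_n$. Put $\psi'=\ell_n^+\psi_{n+1}$ and $\psi''=\ell^-_{-n-1}\psi_{-n-2}$. Equation \eqref{eq:tri} gives
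\begin{equation}\label{eq:green}
\psi_n=G_{n,n}\psi'+G_{n,-n-1}\psi'',\qquad
G_{n,-n-1}=\frac{\ell^-_{-n}\cdots\ell^-_n}{\det(\lambda-T)} .
\end{equation}

(a) Here $\delta_n,\delta_{-n-1}\in\mathcal U_n$, so both coefficients in \eqref{eq:green} lie in $\mathcal O$. Hence $k_-\ge0$ and $\varepsilon^{k_-}\psi_{-n-2}\in\Lambda_+$. Using two consecutive values of $n$, we get $\varepsilon^{k_-}\Lambda_-\subset\Lambda_+$. The other direction is symmetric.

(b) Here $\varepsilon\delta_{-n-1}$ and $\delta_n+\delta_{-n-1}$ lie in $\mathcal U_n$. So $k_0\ge0$ and $G_{n,n}+G_{n,-n-1}\in\mathcal O$. Since $\psi''=S_{-1}\psi'$, equation \eqref{eq:green} gives $(S_{-1}-I)\psi'\in\varepsilon^{1-k_0}\Lambda_+$. The elements $\psi'$ for two consecutive values of $n$ generate $\Lambda_+$, and $(S_{-1}-I)\mathcal O\subset\varepsilon\mathcal O$. The inclusion follows.

Finally, the total order of $\alpha\beta$ along an orbit is $k_++k_-$ in case (a). In case (b) it is $k_0-1$, because $\ell^-_{-1-s}(z)=\ell^+_s(z_{-1})$. There are two orbits of the second kind.
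\end{proof}

We now choose
\begin{equation}\label{eq:pq}
p=-(a-u)(b-u),\qquad q=(c+v)(d+v)\ \text{ if }\sigma=2,\qquad q=c+v\ \text{ if }\sigma=1 .
\end{equation}
Let $m_s^\pm$ be the coefficients $\ell^\pm_s$ of $L_{p,q}$. On each free orbit, we require $\sum_s\ord_xm_s^\pm=k_\pm$. On the orbit of $\frac12$, we require $\sum_{s\ge1}\ord_xm_s^-=k_0$, and similarly for $-\frac12$.

These conditions ask for $\sigma+2$ zeros in all, which is the number of roots of $pq$. By choosing the parity of $s$, we can supply each zero by a root of $p$ or of $q$, as we please. So the requirements can be met. They remain true when a root is moved two steps outward along its orbit, which changes its parameter by $\pm2$.

\begin{lemma}\label{lem:lattice}
There is a $\K[z]$-module $\G\subset V$, stable under $K_\pm$, such that $g\G_0\subset\G\subset g^{-1}\G_0$ for some nonzero $g\in\C[z]$, where $\G_0=\K[z]\psi_0+\K[z]\psi_1$.
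\end{lemma}

\begin{proof}
Choose a base point $x$ on each orbit. On a free orbit, put
\[
\Gamma_s=\Bigl(\prod_{r\ge s}\varepsilon^{\ord_xm_r^+}\Bigr)\Lambda_++\Bigl(\prod_{r\le s}\varepsilon^{\ord_xm_r^-}\Bigr)\Lambda_-\qquad(s\in\Z).
\]
For $x=\frac12$, let $\Lambda$ be the lattice generated by $\Lambda_+$ and $\partial\Lambda_+$, where $\partial=\varepsilon^{-1}(S_{-1}-I)$. It is stable under $\partial$, by the Leibniz rule and $\partial^2=0$. Put
\[
\Gamma_s=\Lambda_++m_1^-\cdots m_s^-\Lambda\qquad(s\ge0).
\]
In both cases $m_s^\pm\Gamma_{s\pm1}\subset\Gamma_s$ whenever both lattices are defined, and the $m^\pm_s$ involved are regular at $x$. In the second case also $m_0^-(S_{-1}-I)\Gamma_0\subset\Gamma_0$. By Lemma \ref{lem:local}, $\Gamma_s=\mathcal O\psi_s+\mathcal O\psi_{s+1}$ for large $|s|$. On all but finitely many orbits this holds for every $s$. We use these standard lattices also on the orbits in $\K\setminus\C$.

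Let $\G$ consist of the $G\in V$ with $S_sG\in\Gamma_s$ for all $x$ and $s$. Each condition concerns one point of the line, and it is the condition defining $\G_0$ except at finitely many points of $\C$. This gives $g$. Stability follows because $S_sK_\pm G$ is one of the two expressions $m_s^{+}(S_{s+1}G-S_sG)$ and $m_s^{-}(S_{s-1}G-S_sG)$.
\end{proof}

\subsection{Proof of the classification}

We need the following form of the connection between the Bannai-Ito and Wilson operators (see \cite{GVZ}). For any admissible $p,q$, we have $K_\pm^2=\kappa_\pm K_\pm$, with the constants
\[
\kappa_-=\frac{p(z_{-1})-p(z)}u,\qquad\kappa_+=\frac{q(z_1)-q(z)}v .
\]
Put $\kappa=\kappa_-+\kappa_+$ and $W=L_{p,q}^2-\kappa L_{p,q}$. Call an element \emph{even} if it is fixed by $S_{-1}$, that is, annihilated by $K_-$. On even elements,
\begin{equation}\label{eq:W}
W=(K_--\kappa_-)K_+=w(z)(S_2-I)+w(z_{-1})(S_{-2}-I),\qquad w=-\frac{p(z_{-1})\,q(z)}{uv},
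\end{equation}
and the result is again even.

For the choice \eqref{eq:pq}, $w=z^2+\eta z+O(1)$ if $\sigma=2$, and $w=z+O(1)$ if $\sigma=1$. So $W$ does not raise the exponent of an even element of $V_1$ or $V_2$. When $\rho=1$, it multiplies a leading term of exponent $\nu$ by
\[
\theta(\nu)=4\nu(\nu+\eta)\quad(\sigma=2),\qquad\theta(\nu)=4\nu\quad(\sigma=1).
\]
Also $\kappa_-=-2(a+b)$, while $\kappa_+$ is $-2(c+d)$ or $-2$. By moving roots outward, we may assume $|a+b|>2$, and $|c+d|>2$ if $\sigma=2$.

\begin{proof}[Proof of Theorem \ref{thm:bochner}]
\emph{Step 1: eigenvalues of $W$.} Let $\G^{\rm ev}$ be the even part of $\G$. It is $W$-stable and has rank two over $\K[u^2]$. The exponents of even elements of $V_i$ lie in $\nu_i'+2\Z$, where $\nu'_i=\nu_i$ if $\pi_-=1$, and $\nu'_i=\nu_i+1$ otherwise.

The exponents occurring in $\iota_1\G^{\rm ev}$ are not bounded below. Otherwise, division by an element of least exponent would show that this module has rank one, contradicting Lemma \ref{lem:iota}. Multiplying by powers of $u^2$, we see that every $\nu\in\nu_1'+2\Z$ occurs, say for the element $G_\nu$.

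Consider the elements of $\G^{\rm ev}$ whose exponents in $V_1$ and $V_2$ do not exceed those of $G_\nu$. By Lemmas \ref{lem:iota} and \ref{lem:lattice}, they form a finite-dimensional $W$-stable space. On this space, the coefficient of exponent $\nu$ in $V_1$ is a nonzero eigenvector of the transpose of $W$. Hence $\theta(\nu)$ is an eigenvalue of $W$ on $\G^{\rm ev}$.

\emph{Step 2: an eigenvalue quadratic in $\lambda$.} In case (III), every $\theta(\nu)$ is a quadratic polynomial in $\lambda$. In cases (I) and (II), apply both $\iota_1$ and $\iota_2$ to an eigenvector. We get $\theta(\nu_1'+2i)=\theta(\nu_2'+2j)$ for some integers $i,j$. Since $\nu_1-\nu_2$ is not constant, $\nu_1'+\nu_2'+\eta\in2\Z$.

If necessary, move one root two steps further and repeat Step 1. We may then assume that $\nu_1'+\nu_2'+\eta=4j$ with $j\in\Z$, and we still have $\kappa_\pm\ne0$. For $\nu=\nu'_1-2j$,
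\[
\theta(\nu)=(\nu_1'-\nu_2')^2-\eta^2 .
\]
This is quadratic in $\lambda$, and equals $(\lambda-1)^2-\eta^2$ in case (I). So in every case there is a nonzero $G\in\G^{\rm ev}$ with
\[
WG=\bigl(\theta_2(\lambda-\lambda_*)^2+\theta_0\bigr)G,\qquad\theta_0,\theta_2,\lambda_*\in\C,\quad\theta_2\ne0 .
\]

\emph{Step 3: the intertwiner.} Multiplying $p$ and $q$ by constants $s_-$ and $s_+$ multiplies \eqref{eq:W} by $s_-s_+$, and replaces $\kappa$ by $s_-\kappa_-+s_+\kappa_+$. Since $\kappa_\pm\ne0$, we can solve
\[
s_-s_+\theta_2=1,\qquad(s_-\kappa_-+s_+\kappa_+)^2+4s_-s_+\theta_0=0 .
\]
After this rescaling, the operator $L'=L_{p,q}-\kappa/2+\lambda_*$ satisfies $(L'-\lambda_*)^2G=(\lambda-\lambda_*)^2G$. In case (I) we take $s_\pm=1$. Then $\kappa=-2\eta$ and $\lambda_*=1$, so $L'=L(a,b,c,d)$.

Put $G'=(L'+\lambda-2\lambda_*)G$, so that $L'G'=\lambda G'$. If $G'$ were zero, then $G$ would be an eigenvector of $K_+$ with a nonconstant eigenvalue, contrary to $K_+^2=\kappa_+K_+$. So $G'\ne0$.

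Regard $\D$ as a $\C[\lambda]$-module, with $\lambda$ acting as right multiplication by $H$. By \eqref{eq:basis} and Lemma \ref{lem:lattice}, $G'$ lies in $\D\otimes_{\C[\lambda]}\K$. Thus the $\C[\lambda]$-linear map $F\mapsto L'F-FH$ has a nonzero kernel after the flat extension to $\K$, and hence already on $\D$. This proves the first half of (i). Under the hypothesis of (ii), both parities of degrees occur, so we are in case (I). This proves (ii).

\emph{Step 4: the converse in (i).} Write $p,q$ as $s_-,s_+$ times polynomials of the form \eqref{eq:pq}. Both $K_\pm$ preserve the space $\Pi_{2n}$ of polynomials of degree at most $2n$, and they have traces $\kappa_\pm$ on the plane $\Pi_{2n}/\Pi_{2n-2}$. So $W$ is a scalar on this plane. Applying it to $u^{2n}$ shows that the scalar is $s_-s_+\theta(2n)$. The eigenvalues of $L_{p,q}$ on the plane are therefore
\begin{equation}\label{eq:spec}
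\kappa/2\pm\sqrt{\kappa^2/4+s_-s_+\theta(2n)} .
\end{equation}
For large $n$ they are distinct and differ from all earlier ones. So the eigenpolynomials of $L_{p,q}$ span a subspace of finite codimension.

Let $F$ be an intertwiner from $L_{p,q}$ plus a constant to $H$. After a gauge transformation of $H$, its coefficients are polynomials. Then $F$ raises degrees by a bounded amount. By Lemma \ref{lem:Q}(ii), its kernel on $\C[z]$ is finite-dimensional. So it maps subspaces of finite codimension to subspaces of finite codimension, which proves the converse.

\emph{Step 5: proof of (iii).} Theorem \ref{thm:inter}(ii) gives an intertwiner $F=gF_D$ from $L(t')$ to $H$, where $D$ is a set of $2k$ normal seeds. It remains to show that $D$ is balanced. In this step, $B_n$, $\lambda_n$ and $\eta$ refer to $t'$.

Write $F$ as in \eqref{eq:crum}. Let $z^j$ be the highest power occurring in $X$ or $Y$ at infinity, and let $X_0,Y_0\in\C[\lambda]$ be its coefficients. At least one of $X_0\pm Y_0$ is nonzero, so $\deg F[B_n]=n+j$ for all large $n$ of one parity.

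By \eqref{eq:asy}, a rational eigenfunction of $H$ of degree $n'$ has eigenvalue $(-1)^{n'}(2n'+h)$. Comparing with $\lambda_n$, we find that $j$ is even and $h+2j=1+\eta$. Thus $h\notin\Z$, so the eigenvalue determines the degree. It follows that $\deg F[B_n]=n+j$ for all large $n$ of both parities, and so both $X_0\pm Y_0$ are nonzero. These polynomials have degree at most $k$, and $X_0\pm Y_0$ vanishes at the eigenvalue of each seed of parity $\pm1$. Hence $D$ is balanced.
\end{proof}

\begin{remark}
The additional operators in Theorem \ref{thm:bochner}(i) cannot be omitted. Suppose that $L_{p,q}$ is Darboux equivalent to an affine function of some $L(t)$. By \eqref{eq:asy}, all but finitely many of the numbers \eqref{eq:spec} lie in two arithmetic progressions. Along one branch of the root, their successive differences converge and lie in a discrete set, so they are eventually constant. The radicand must then be the square of a linear function of $n$. This fails if $\deg q=1$, and also if $\deg q=2$ and $\kappa^2\ne4s_-s_+\eta^2$.

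Under \eqref{eq:trunc}, each of $K_\pm$ with $\deg q=2$ is symmetric for the weight $\omega_s$. So eigenpolynomials of this family with distinct eigenvalues are orthogonal, and the family is exceptional in the wide sense proposed in \cite[Section 4]{LT}. Linear pencils of two involutions also occur in \cite{DTVZ}.
\end{remark}

\section{Concluding remarks}

Theorem \ref{thm:bochner}(i) and (ii) determine the Darboux classes of exceptional Dunkl shift operators with no restriction on parameters. For generic and $N$-generic parameters, Theorems \ref{thm:inter} and \ref{thm:bochner}(iii) describe every member of a Bannai-Ito class by a determinant. Theorem \ref{thm:orth} then decides positivity of the associated discrete weight.

We have not obtained an explicit list when the parameters satisfy further integer relations. Lemma \ref{lem:quasi} remains true there, but our proof of Lemma \ref{lem:nolift} does not apply, so generalized eigenfunctions have to be considered. We have also not listed the individual members of the additional Darboux classes, and we have not considered intertwiners whose coefficients are not rational.

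\end{document}
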